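\documentclass[letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pre}{\mathcal{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title{The Communication Complexity of Multicast Key Distribution\\
in the Random Oracle Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multicast key distribution, a center maintains a secret key for a
group of $n$ users, and must replace it by broadcasting messages
whenever a user is removed. Key trees achieve $\lambda$-bit security
with $O(\lambda\lg n)$ bits per removal. Micciancio and Panjwani
[EUROCRYPT'04] showed that this is optimal in a symbolic model, where
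keys are atoms and messages are terms built from a fixed list of
operations.

We prove a nearly matching bound for arbitrary schemes in the random
oracle model. If the users make polynomially many oracle queries and
$\lambda=\omega(\lg^2 n)$, then setting up a group and removing half of
its members takes $\Omega(\lambda\lg n/\lg\lg n)$ bits of communication
per removal. The center may be unbounded, the messages may be arbitrary
strings, and the users' queries may depend on their secrets in any way.
If the key is replaced only after every $b$ removals, the bound becomes
$\Omega(\lambda\lg(n/b)/\lg\lg n)$. Key trees are thus optimal up to a
factor $O(\lg\lg n)$, with or without batching.
\end{abstract}

\section{Introduction}
Keeping a common secret key in a group whose membership changes is a
basic task in cryptography. The difficult operation is removal. Every
remaining user must learn a new key, while the removed users must not
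learn it, even if they pool everything they have seen. The standard
solution dates from the late 1990s. It places the users at the leaves
of a binary tree of keys and replaces the $\lg n$ keys above a removed
user~\cite{wallner,wong}. The same design underlies the Messaging Layer
Security standard~\cite{mls}.

The evidence that the logarithmic cost is necessary comes from symbolic
models. These do not cover a scheme that splits keys into bits, mixes
many of them in one short message, or uses secret bits to decide what
to compute next. Whether such a scheme can remove a user with a
constant number of ciphertexts has, as far as we know, remained open.

In this paper we show that it cannot, if its only source of hardness is
a random oracle. Every such scheme must communicate within a factor
$O(\lg\lg n)$ of what the key tree does.

\subsection{The Model}
There is a finite set of \emph{points}, consisting of \emph{oracle
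points} and $n$ \emph{key points} $\star_1,\dots,\star_n$. A random
table $R$ assigns to each point $z$ an independent uniform value $R(z)$
from a finite set $Y_z$. Its restriction to the oracle points is the
random oracle. The value $R(\star_u)$ is the long-term key of user $u$.
It may be arbitrarily long, and it includes any coins that $u$ needs.

Let $N=\lfloor n/2\rfloor$, and let $b\geq 1$ be the \emph{batch size}.
In round $0$ the center broadcasts a setup message $m_0$. In round
$\tau=1,\dots,N$, a user $\pi(\tau)$ is removed and the center
broadcasts a bit string $m_\tau$. If $b$ divides $\tau$, the center
also defines a group key $\kappa_\tau$. Both $m_\tau$ and $\kappa_\tau$
are arbitrary functions of the whole table $R$, the center's coins and
$\pi(1),\dots,\pi(\tau)$. The \emph{history} $h_\tau$ consists of the
messages and removals of rounds $0,\dots,\tau$.

The \emph{members} in round $\tau$ are the users other than
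$\pi(1),\dots,\pi(\tau)$. In each round, every member $u$ is given the
history and continues to run a deterministic program. The program first
reads $\star_u$, in round $0$, and may afterwards read oracle points
adaptively. It outputs a key in every round divisible by $b$. Whatever
history and answers it sees, it makes at most $Q$ reads over all
rounds. Its time and memory are unlimited.

\begin{definition}
\label{def:secure}
A scheme is $\lambda$-\emph{secure} if the following hold for every
fixed sequence of removals and every round $\tau$ divisible by $b$.
\begin{enumerate}
\item Each member outputs $\kappa_\tau$ with probability at least
  $1-2^{-\lambda}$.
\item An adversary that is given $h_\tau$ and the long-term keys of
  $\pi(1),\dots,\pi(\tau)$, and makes at most $2^\lambda$ oracle
  queries, outputs $\kappa_\tau$ with probability at most
  $2^{-\lambda}$. Its running time is unlimited.
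\end{enumerate}
The \emph{cost} of the scheme is $S=\E\sum_{\tau=0}^N|m_\tau|$, where
each round removes a uniformly random remaining user.
\end{definition}

Private messages need no separate treatment, since they can be padded
with a long-term key and broadcast. If the group is built by $n$ join
operations, their messages make up $m_0$. A lower bound on $S/n$ is
therefore a lower bound on the amortized cost of a membership change.

Some charge for the setup is necessary. If $m_0$ were free, it could
hold the key tree's messages for every possible sequence of removals,
each encrypted under its own password, and a removal would cost one
password.

\paragraph{Previous Results.}
The key tree, or \emph{logical key hierarchy}, is due to Wallner,
Harder and Agee~\cite{wallner} and to Wong, Gouda and Lam~\cite{wong}.
Canetti et al.~\cite{canetti} reduced its communication to about
$\lg n$ ciphertexts per removal. With $O(\lambda)$-bit keys, the setup
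takes $O(n\lambda)$ bits. Since $b$ leaves have $O(b\lg(2n/b))$
ancestors, the total cost is $S=O(n\lambda\lg(2n/b))$.

Early lower bounds were given by Canetti, Malkin and Nissim~\cite{cmn},
Yang and Lam~\cite{yanglam}, and Snoeyink, Suri and
Varghese~\cite{ssv}, for schemes whose messages are encryptions of keys
under keys. Micciancio and Panjwani~\cite{mp} allowed nested encryption
and pseudorandom generators, and proved an essentially tight amortized
bound of $\lg n$ messages. Anastos et al.~\cite{anastos} proved that
replacing $b$ users takes $\Omega(b\lg(n/b))$ messages in a model that
also has dual pseudorandom functions and secret sharing. All of these
arguments are symbolic.

Outside symbolic models, Bienstock et al.~\cite{bienstock} proved a
black-box worst-case bound for continuous group key agreement. It
concerns decentralized groups that must recover from compromise, and it
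does not apply when there is a trusted center. In the random oracle
model, Haitner et al.~\cite{haitner} studied the communication needed
for two-party key agreement, and Christ et al.~\cite{christ} recently
showed that Merkle trees minimize verifier complexity. For general
multicast schemes in this model, we know of no bound that exceeds
$O(\lambda)$ bits per removal.

\paragraph{Our Results.}
Let $\ell=\lceil\lg(nQ)\rceil$. We prove that every $\lambda$-secure
scheme has cost
\[
S=\Omega\!\left(n\lambda\cdot\frac{\lg(n/b)}{\lg\ell}\right),
\]
provided that $\lambda\geq\ell\lg n$ and $b\leq n/\ell^{20}$. The
condition on $\lambda$ holds in the usual setting, where $n$ and $Q$
are polynomial in $\lambda$. The denominator is $O(\lg\lg n)$ even if
the users make quasi-polynomially many queries in $n$. The adversary
is passive and has no control over who is removed. Our bound is weaker
than the symbolic ones by the factor $\lg\ell$, and we do not know how
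to remove this factor.

\paragraph{Overview.}
Section~\ref{sec:tech} reviews earlier techniques and outlines the
proof. Section~\ref{sec:readers} sets up the measure of information
that we charge to the communication. Section~\ref{sec:main} proves the
lower bound, assuming one lemma on how fast a user's old secrets can
leak. That lemma is proved in Section~\ref{sec:leak}, and
Section~\ref{sec:conclude} lists the questions that remain.

\section{Techniques}
\label{sec:tech}
We recall three earlier arguments and then describe ours.

\paragraph{Micciancio and Panjwani~\cite{mp}.}
In a symbolic scheme, the ways in which the members derive the group
key can be arranged in a tree with $n$ leaves. Some member has about
$\lg n$ branchings on his path, and each branching uses a ciphertext.
Removing that member makes all of these ciphertexts useless. In a
general scheme there are no ciphertexts to count and no tree to
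inspect.

\paragraph{Fredman and Saks~\cite{fs}.}
The chronogram method divides the time before an operation into
\emph{epochs} of geometrically growing length, and shows that the
operation pays separately for each epoch. Larsen~\cite{larsen} combined
it with the random sampling of Panigrahy, Talwar and Wieder~\cite{ptw}
inside each epoch. We also sample within each epoch, but we sample
users rather than memory cells.

\paragraph{Impagliazzo and Rudich~\cite{ir}.}
An eavesdropper in the random oracle model can afford to ask every
query that an honest party has probably made, given what the
eavesdropper knows; see also Barak and Mahmoody~\cite{bm}. Afterwards,
each unasked point is unlikely to lie in an honest party's view.

\paragraph{Our Technique.}
We follow an \emph{observer} who sees the broadcasts and replays each
user's computation when that user is removed. Because of the
broadcasts, the oracle answers that the observer meets are not quite
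uniform to him. The total entropy missing from them is $O(S+n)$. We
show that a replay typically has $\Omega(\lambda)$ bits missing in each
of $\Omega(\lg(n/b)/\lg\ell)$ epochs.

Consider a user who is removed in round $\sigma$, and an epoch of $T$
rounds that ends in round $\tau\approx\sigma-j$, where $T\gg j$. Call
his view at the start of the epoch his \emph{old view}. During the
epoch he computes $\kappa_\tau$, which the observer already knows from
other users. If little entropy is missing in the epoch, then the old
view also leads to $\kappa_\tau$ with noticeable probability when all
new oracle answers are drawn at random. A \emph{fake} old view, sampled
from what the observer knew in round $\tau$, does not lead to
$\kappa_\tau$, since otherwise the scheme is broken. So the observer
must have learned a lot about the true old view in the last $j$ rounds.

The main step is to show that he cannot do so for a typical user. A
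point that lies in many old views has already been exposed, since $T$
random users were removed during the epoch. Each remaining point thus
concerns only about $n/T$ users. If the users read fixed sets of
points, one could now appeal to Shearer's inequality for
divergences~\cite{glss}. Here the sets depend on the users' secrets,
and describing them may take far more than $S$ bits.

We avoid describing them. We sample each user with probability
$\theta$, and add up the missing entropy on the points that lie in some
sampled old view. The expectation is a polynomial in $\theta$. We show
that it is bounded by $O(S+n)$, that it is close to a polynomial of low
degree near $0$, and that its derivative at $0$ dominates the total
information learned about the individual users. Markov's inequality for
polynomials then bounds this derivative. This use of Markov's
inequality follows Nisan and Szegedy~\cite{ns}. Low-degree polynomials
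were earlier combined with sampling in a chronogram by Larsen,
Weinstein and Yu~\cite{lwy}.

\section{Readers and Deficiency}
\label{sec:readers}
From now on the removals are uniformly random. In
Section~\ref{sec:main} we attach an \emph{alarm bit} $a_\tau$ to each
round $\tau\geq1$. The \emph{public items} of an execution are, in
order,
\[
m_0,\ \pi(1),\ (m_1,a_1),\ \dots,\ \pi(N),\ (m_N,a_N).
\]
A \emph{reader} is a procedure that, in each step, either receives the
next public item or reads $R(z)$ at a point $z$ that it has not read
before. It continues until it has seen everything. Write $y_t$ for the
value obtained in step $t$, and $\F_t$ for the \emph{record} of
everything seen before step $t$. The record determines what step $t$
does.

A reader may use coins that are independent of the execution, and the
record includes the coins used so far. The law of the execution given a
record is simply its prior law conditioned on the values seen. It is
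therefore unchanged if all of the reader's coins are fixed in advance.

If step $t$ reads the point $z$, its \emph{deficiency} is
\[
d_t=\lg\big(|Y_z|\cdot\Pr[y_t\mid\F_t]\big).
\]
For the other steps we set $d_t=0$. The deficiency may be negative, but
$\E[d_t\mid\F_t]$ is a Kullback--Leibler divergence from the uniform
distribution, and so is nonnegative. We assume that $S$ is finite, and
define the \emph{budget}
\[
B=2S+2(N+1)\geq n.
\]

\begin{lemma}
\label{lem:budget}
Every reader satisfies $\E\sum_t d_t\leq B$.
\end{lemma}
\begin{proof}
Let $H$ denote Shannon entropy, and fix the reader's coins. The final
record determines the independent variables $R$ and $\pi$, so its
entropy is at least $H(R)+H(\pi)$. By the chain rule, this entropy
equals $\E\sum_t-\lg\Pr[y_t\mid\F_t]$.

The steps that receive removals contribute at most $H(\pi)$ to this
sum. Those that receive messages contribute at most $B$, since a string
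$m$ and an alarm bit have a prefix-free encoding with $2|m|+2$ bits.
The reads thus contribute at least $H(R)-B$. Every point is read
exactly once and $H(R)=\sum_z\lg|Y_z|$, which gives the claim.
\end{proof}

Consider a stretch of consecutive reads, where the record determines
when the stretch begins and ends. Given the record at its beginning,
the \emph{fresh law} of the stretch is obtained by answering every
unread point with an independent uniform value. By the chain rule,
\begin{equation}
\label{eq:stretch}
\E\Big[\sum_{t\text{ in the stretch}}d_t\ \Big|\ \text{initial record}\Big]
=\KL(\text{true law}\,\|\,\text{fresh law}).
\end{equation}
We use two standard facts about divergence, measured in bits. If an
event has probability $p$ under a law $\nu$ and probability $p'$ under
a law $\nu'$, then data processing and Pinsker's inequality give
\begin{equation}
\label{eq:kl}
\KL(\nu\|\nu')\geq p\lg(1/p')-1
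\qquad\text{and}\qquad
p'\leq p+\sqrt{\KL(\nu\|\nu')}.
\end{equation}

\section{Multicast Key Distribution}
\label{sec:main}
Our main result is the following.

\begin{theorem}
\label{thm:main}
There are absolute constants $c>0$ and $n_0$ for which the following
holds. Let $n\geq n_0$ and $\ell=\lceil\lg(nQ)\rceil$, and assume that
$\lambda\geq\ell\lg n$ and $b\leq n/\ell^{20}$. Then every
$\lambda$-secure scheme for $n$ users, with batch size $b$ and at most
$Q$ reads per user, has cost
\[
S\geq c\,n\lambda\,\frac{\lg(n/b)}{\lg\ell}.
\]
\end{theorem}

Throughout the proof, $n$ is sufficiently large.

\paragraph{Parameters.}
Let
\[
K=4\ell^6,\qquad L=\lfloor\lg_K(N/b)\rfloor-1,\qquad
g=\frac{\lambda}{8L},\qquad M=\lceil2^{\lambda/8}\rceil.
\]
Since $N/b\geq K^3$, we have $L\geq2$ and
$L=\Theta(\lg(n/b)/\lg\ell)$. Also $L\leq\lg n/\lg K\leq\ell$, and
hence $g\geq\ell\lg K/8\geq8\ell$. For each \emph{scale}
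$i=1,\dots,L$, let
\[
j_i=bK^i,\qquad T_i=\ell^6j_i=j_{i+1}/4,\qquad
\mu_i=\lceil3\ell n/T_i\rceil,
\]
where $j_{L+1}=bK^{L+1}\leq N$. Thus $j_i\leq T_i\leq N/4$ and
$\mu_i\leq4\ell n/T_i$. Finally, let $\eps_i=2^{-\lambda/8-ig}$ for
$i=0,\dots,L$. The \emph{level} of a round is the largest scale $i$
such that $j_i$ divides its number, or $0$ if there is none.

\paragraph{Old Views and Alarms.}
The \emph{view} $V_u(\tau)$ consists of the points that user $u$ reads
in rounds $0,\dots,\tau$, together with their values. It stops growing
when $u$ is removed. An \emph{$i$-checkpoint} is a multiple $\tau$ of
$j_i$ with $T_i\leq\tau\leq N$. The \emph{old view} of $u$ at this
checkpoint is $V_u(\tau-T_i)$.

We set $a_\tau=1$, and say that there is an \emph{alarm}, if $\tau$ is
an $i$-checkpoint for some $i$, and some point lies in more than
$\mu_i$ of the corresponding old views but not in the old view of any
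of $\pi(1),\dots,\pi(\tau)$.

Alarms are rare. Fix $i$ and $\tau$, and condition on $R$, the center's
coins and the first $\tau-T_i$ removals. This determines the old views,
which contain at most $nQ$ points. A point in more than $\mu_i$ of them
causes an alarm only if all of these users are still members and
survive $T_i$ more rounds. That has probability at most
$(1-\mu_i/n)^{T_i}\leq e^{-3\ell}\leq(nQ)^{-4}$. There are at most
$n^2$ pairs $(i,\tau)$, so
\begin{equation}
\label{eq:alarm}
\Pr[\text{there is an alarm in some round}]\leq1/n.
\end{equation}

\paragraph{The Observer.}
The observer is a particular reader. When he needs a value that he has
already read, he takes it from his record. We write $\C_\tau$ for his
record at the end of round $\tau$.

Let $\tau$ be a past $i$-checkpoint and $u$ a member in round $\tau$. A
\emph{fake old view} of $u$ is a sample $W'$, drawn with new coins,
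from the conditional law of $V_u(\tau-T_i)$ given $\C_\tau$. A
\emph{rehearsal} draws such a $W'$ and continues the program of $u$
from it through rounds $\tau-T_i+1,\dots,\tau$, on the true history.
Points in $W'$ are answered according to $W'$, and all other points
according to $R$. Since $W'$ contains $\star_u$, a rehearsal reads only
oracle points of $R$.

In round $0$ the observer receives $m_0$. In round $\sigma=1,\dots,N$
he does the following.
\begin{enumerate}
\item He picks $r\in\{0,\dots,M-1\}$ uniformly and runs $r$
  \emph{sessions}. A session has one rehearsal for every user not yet
  removed and every scale $i$ that has a checkpoint before $\sigma$. It
  uses the last such checkpoint. Let $\Pre_\sigma$ be his record after
  these sessions.
\item He receives $\pi(\sigma)$ and \emph{replays} this user. That is,
  he runs the user's program through rounds $0,\dots,\sigma-1$ on the
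  true table.
\item He receives $(m_\sigma,a_\sigma)$. If $a_\sigma=1$, he reads all
  remaining points.
\item Let $i$ be the level of $\sigma$. As long as some unread oracle
  point lies in $\bigcup_uV_u(\sigma)$ with probability at least
  $\eps_i$, given his current record, he reads the first such point.
\end{enumerate}
After round $N$ he reads all remaining points.

Call the reads in items 1, 2 and 4 \emph{ordinary}. Item 1 makes at
most $MnLQ\leq2n^2Q/\eps_0$ reads, and item 2 makes at most $Q$. Each
read in item 4 finds, with probability at least $\eps_i$, a new element
of a set of at most $nQ$ points. So item 4 makes at most $nQ/\eps_i$
reads in expectation. Consider any fixed part of the observer's
schedule in which item 4 is executed only at levels $i$ or lower. It
follows that
\begin{equation}
\label{eq:reads}
\E[\text{number of ordinary reads in this part}]
\leq 4n^3Q/\eps_i\leq2^{4\ell}/\eps_i.
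\end{equation}

\paragraph{A Chronogram.}
Call a round $\sigma$ \emph{$i$-admissible} if there is an
$i$-checkpoint before $\sigma$, and the last one, $\tau$, satisfies
$\sigma-\tau>j_i/2$. Complete blocks of $j_i$ rounds that follow an
$i$-checkpoint cover all but at most $T_i+j_i\leq N/2$ rounds, and half
of each block is admissible. Hence at least $N/4$ rounds are
$i$-admissible.

For an $i$-admissible round $\sigma$, \emph{epoch $i$} consists of the
rounds $\tau-T_i+1,\dots,\tau$. As $\sigma-\tau\leq j_i$, these rounds
lie strictly between $\sigma-j_{i+1}/2$ and $\sigma-j_i/2$. The epochs
of one round $\sigma$ are therefore disjoint. Let $D_{i,\sigma}$ be the
total deficiency of the reads that the observer makes while replaying
epoch $i$ of user $\pi(\sigma)$.

\begin{lemma}
\label{lem:epoch}
If $B\leq n\lambda L$, then for every scale $i$,
\[
\sum_{\sigma\ i\text{-admissible}}\E[D_{i,\sigma}]\geq n\lambda/400.
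\]
\end{lemma}

Let us first deduce the theorem. The variables $D_{i,\sigma}$ count
disjoint stretches of the observer's reads, and every other step has
nonnegative conditional expected deficiency. If $B\leq n\lambda L$,
then Lemmas~\ref{lem:budget} and~\ref{lem:epoch} give
$B\geq n\lambda L/400$. The same inequality is trivial otherwise. Since
$B\leq2S+n+2$, we get $S=\Omega(n\lambda L)$, which proves
Theorem~\ref{thm:main}.

\subsection{Bounding the Deficiency of Epoch $i$}
For the rest of the paper, fix a scale $i$ and assume
$B\leq n\lambda L$. We drop the subscript from $j_i$, $T_i$ and
$\mu_i$, and all checkpoints and old views refer to scale $i$.

We first define what it means to learn about an old view. For a step
$t$ of the observer, let $W_u(t)$ be the old view of $u$ at the last
checkpoint whose round was completed before step $t$. If there is no
such checkpoint, $W_u(t)$ is empty. Note that $W_u(t)$ only grows with
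$t$. User $u$ \emph{holds} step $t$ if the step reads a point of
$W_u(t)$.

For a set $A$ of users, write $W_A(t)=(W_u(t))_{u\in A}$. A step is
\emph{free for $A$} if no user in $A$ holds it. In particular, the
steps that receive public items are free. The \emph{leakage} of $A$ is
\[
G(A)=\E\sum_{t\text{ free for }A}
\lg\frac{\Pr[y_t\mid\F_t,W_A(t)]}{\Pr[y_t\mid\F_t]}.
\]
The pair $(\F_t,W_A(t))$ determines whether step $t$ is free. Given
this pair, the expectation of the summand is a divergence, so it is
nonnegative. Write $G_u=G(\{u\})$. For a checkpoint $\tau$, let
$G_{u,\tau}$ be the part of $G_u$ that comes from rounds
$\tau+1,\dots,\tau+j$. Then $\sum_\tau G_{u,\tau}\leq G_u$.

\begin{lemma}
\label{lem:leak}
$\sum_uG_u\leq112\,\ell^3nB/T$.
\end{lemma}

We prove this in Section~\ref{sec:leak}. It will allow us to replace a
fake old view by the true one.

Fix an admissible round $\sigma$, and let $\tau$ be the last checkpoint
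before it. Let $\kappa^*$ be the key that user $\pi(\tau+1)$ outputs in
round $\tau$. Since $\sigma\geq\tau+2$, the record $\Pre_\sigma$
determines $\kappa^*$. For a user $u$, let $\Gamma_u$ be the event that
in rounds $1,\dots,\sigma-1$ there is no alarm and $u$ is not removed.
This event is also determined by $\Pre_\sigma$.

Suppose that $\Gamma_u$ holds, and let $w$ be a possible old view of
$u$. Continue the program of $u$ from $w$ through round $\tau$, on the
true history. Answer each point from $w$ if possible, otherwise from
$\Pre_\sigma$ if possible, and otherwise with a fresh uniform value.
Let $s_u(w,\Pre_\sigma)$ be the probability that the output in round
$\tau$ is $\kappa^*$. Put $\delta=2^{-\lambda/40}$.

\begin{lemma}
\label{lem:fake}
For every user $u$, a fake old view $W'$ satisfies
$\E[\mathbf 1_{\Gamma_u}\,s_u(W',\Pre_\sigma)]\leq\delta^2$.
\end{lemma}

\begin{lemma}
\label{lem:true}
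For every user $u$, the true old view $W=V_u(\tau-T)$ satisfies
\[
\Pr[\Gamma_u\text{ and }s_u(W,\Pre_\sigma)>\delta]
\leq10(G_{u,\tau}+1)/g.
\]
\end{lemma}

The proofs follow in the next two subsections. We first show how
Lemmas~\ref{lem:leak} and~\ref{lem:true} give the bound for the epoch.

\begin{proof}[Proof of Lemma~\ref{lem:epoch}]
Let $u=\pi(\sigma)$, and let $W$ be his old view. Say that the
admissible round $\sigma$ is \emph{good} if $\Gamma_u$ holds,
$s_u(W,\Pre_\sigma)\leq\delta$, and $u$ outputs $\kappa^*$ in round
$\tau$.

When the replay of $u$ reaches the start of epoch $i$, the observer's
record is $(\Pre_\sigma,u,W)$, which determines the first two
conditions. Under the fresh law, the replay of the epoch ends with the
output $\kappa^*$ with probability exactly $s_u(W,\Pre_\sigma)$. By
\eqref{eq:stretch} and~\eqref{eq:kl},
\[
\E[D_{i,\sigma}]\geq\Pr[\sigma\text{ is good}]\cdot\lambda/40-1.
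\]
Given $\Pre_\sigma$ and all the old views, $\pi(\sigma)$ is uniform
among at least $n/2$ users. Moreover, $b$ divides $\tau$, so
$\pi(\sigma)$ and $\pi(\tau+1)$ both output $\kappa_\tau$, except with
probability $2^{1-\lambda}$. By \eqref{eq:alarm} and
Lemma~\ref{lem:true},
\[
\Pr[\sigma\text{ is not good}]\leq
\frac1n+2^{1-\lambda}+\frac{20}{gn}\sum_u(G_{u,\tau}+1).
\]
Each checkpoint serves at most $j$ rounds $\sigma$. By
Lemma~\ref{lem:leak} and $T=\ell^6j$, the expected number of admissible
rounds that are not good is at most
\[
O(1)+\frac{20}{g}\Big(\frac jn\sum_uG_u+N\Big)
\leq O(1)+\frac{20}{g}\Big(\frac{112B}{\ell^3}+N\Big)=O(n/\ell).
\]
The last step uses $B\leq n\lambda L=8ngL^2\leq8ng\ell^2$ and
$g\geq\ell$. The sum in the lemma is therefore at least
$(N/4-O(n/\ell))\lambda/40-N\geq n\lambda/400$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:fake}}
Imagine that the observer runs one more session after reaching
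$\Pre_\sigma$. Let $X$ be the event that $\Gamma_u$ holds and that, in
this session, the rehearsal of $u$ at scale $i$ outputs $\kappa^*$ in
round $\tau$. If the extra session follows its fresh law, then $X$ has
probability $\E[\mathbf 1_{\Gamma_u}s_u(W',\Pre_\sigma)]$. We show that
the true law is close to the fresh law, and that $X$ is unlikely under
the true law.

Consider the reader that agrees with the observer before round
$\sigma$, then runs $M$ sessions, and then finishes in any fixed way.
By Lemma~\ref{lem:budget}, these sessions have total expected
deficiency at most $B$. For uniform $r\in\{0,\dots,M-1\}$, session
$r+1$ thus has expected deficiency at most $B/M$. The record before
this session, together with $r$, is distributed as $\Pre_\sigma$. By
\eqref{eq:stretch}, the divergence between the true and fresh laws of
the extra session, averaged over $\Pre_\sigma$, is at most $B/M$.

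Next consider the following adversary for round $\tau$. He simulates
the observer to the end of round $\tau$, taking every alarm bit to be
$0$. He gives up if this takes more than $2^{\lambda-1}$ queries or
leads to an impossible record. He then performs one rehearsal of $u$ at
scale $i$ and outputs its key for round $\tau$. He needs only $h_\tau$,
the long-term keys of the removed users, and at most $2^\lambda$ oracle
queries. By Definition~\ref{def:secure}, he outputs $\kappa_\tau$ with
probability at most $2^{-\lambda}$.

The output of a rehearsal depends only on $\C_\tau$, its own coins and
the oracle. It does not depend on when the rehearsal is performed. So
if $\Gamma_u$ holds and the adversary does not give up, we may take his
rehearsal to be the one in the extra session. By \eqref{eq:reads} and
$\eps_L=2^{-\lambda/4}$, the probability that $\Gamma_u$ holds and he
gives up is at most
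$2^{4\ell+\lambda/4}/2^{\lambda-1}\leq2^{-\lambda/2}$. Finally,
$\kappa^*\neq\kappa_\tau$ with probability at most $2^{-\lambda}$.

Under the true law we thus have
$\Pr[X]\leq2^{1-\lambda}+2^{-\lambda/2}$. By \eqref{eq:kl},
\[
\E[\mathbf 1_{\Gamma_u}s_u(W',\Pre_\sigma)]
\leq2^{1-\lambda}+2^{-\lambda/2}+\sqrt{B/M}\leq2^{-\lambda/20},
\]
since $\sqrt{B/M}\leq n\sqrt\lambda\,2^{-\lambda/16}$ and
$\lambda\geq\lg^2n$. \qed

\subsection{Proof of Lemma~\ref{lem:true}}
We compare two experiments. Each produces $\C_\tau$, an old view $w$,
and an initial part of the observer's later record. In the \emph{true
experiment}, $w$ is the true old view $W$. In the \emph{fake
experiment}, $w$ is a fake old view $W'$, so it is independent of the
later record given $\C_\tau$. In both, we stop just before the observer
would read a point of $w$, and call this a \emph{contact}. If there is
no contact, we stop at $\Pre_\sigma$.

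The pair $(\C_\tau,w)$ has the same law in the two experiments, and so
do the observer's coins. Before we stop, the value $y_t$ has law
$\Pr[\,\cdot\mid\F_t,W]$ in the true experiment and
$\Pr[\,\cdot\mid\F_t]$ in the fake one. In the true experiment all of
these steps are free for $\{u\}$, belong to rounds
$\tau+1,\dots,\tau+j$, and have $W_u(t)=W$. The chain rule gives
\begin{equation}
\label{eq:compare}
\KL(\text{true experiment}\,\|\,\text{fake experiment})\leq G_{u,\tau}.
\end{equation}

Let $Z$ be the event that both of the following hold when we stop.
\begin{enumerate}
\item The record contains no alarm and no removal of $u$.
\item Either there is a contact, or $s_u(w,\Pre_\sigma)>\delta$.
\end{enumerate}
In the true experiment, the event in the lemma implies $Z$.

We bound the probability of $Z$ in the fake experiment. The only key
point in $W'$ is $\star_u$, and the observer does not read it before an
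alarm or the removal of $u$. A contact that counts for $Z$ is therefore
an ordinary read of an oracle point that was unread at the end of round
$\tau$. Round $\tau$ has level at least $i$. By item 4 of the observer,
each such point lies in $W'$ with probability less than $\eps_i$, given
$\C_\tau$ and the later record.

Rounds $\tau+1,\dots,\sigma-1$ have level at most $i-1$, and only item
1 of round $\sigma$ is executed. By \eqref{eq:reads}, such a contact
has probability at most
$\eps_i2^{4\ell}/\eps_{i-1}=2^{4\ell-g}\leq2^{-g/2}$. By
Lemma~\ref{lem:fake}, the probability that $\Gamma_u$ holds and
$s_u(W',\Pre_\sigma)>\delta$ is at most $\delta\leq2^{-g/5}$.

Thus $Z$ has probability at most $2^{-g/10}$ in the fake experiment. By
\eqref{eq:kl} and~\eqref{eq:compare}, its probability in the true
experiment is at most $10(G_{u,\tau}+1)/g$. \qed

\section{The Leakage of Old Views}
\label{sec:leak}
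It remains to prove Lemma~\ref{lem:leak}. This section does not use the
correctness or the security of the scheme.

For a set $A$ of users, let
\[
\Phi(A)=\E\sum_{t\text{ held by some user in }A}d_t,
\]
where $d_t$ is the deficiency of the observer. The observer's record
need not determine whether a step is held, and the $d_t$ can have
either sign. So Lemma~\ref{lem:budget} does not bound $\Phi(A)$
directly. Nevertheless, we have the following two bounds.

\begin{lemma}
\label{lem:lower}
For every set $A$ of users, $\Phi(A)\geq G(A)\geq0$.
\end{lemma}

\begin{lemma}
\label{lem:upper}
For every set $A$ of users, $\Phi(A)\leq6B$.
\end{lemma}

We postpone their proofs to Sections~\ref{sec:lower}
and~\ref{sec:upper}, and first derive Lemma~\ref{lem:leak} from them.

The following notation is used twice. Given a record $\F_t$ after which
the observer reads the point $z$, let
$f(y)=|Y_z|\Pr[y_t=y\mid\F_t]$. Write $\avg{\cdot}$ for the average
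over uniform $y\in Y_z$, and let $\psi(x)=x\ln x-x+1\geq0$. Since
$\avg f=1$,
\begin{equation}
\label{eq:psi}
\avg{\psi(f)}=\ln2\cdot\E[d_t\mid\F_t].
\end{equation}

\paragraph{Few Holders.}
Let $c_t$ be the number of users who hold step $t$. We claim that
$c_t\leq\mu$ always. This is clear before the first checkpoint.
Otherwise, let $\tau$ be the checkpoint that defines the views
$W_u(t)$. If $a_\tau=1$, no point is unread after round $\tau$. If
$a_\tau=0$, every point in more than $\mu$ old views lies in the old
view of a removed user. It was then read no later than that user's
replay, so step $t$ does not read it.

\paragraph{A Crude Bound.}
At most $nQ$ steps have $c_t\geq1$. For $x\notin[1/8,8]$ we have
$x|\ln x|\leq2\psi(x)$. Indeed, if $x>8$ then $\ln x>2$, and if $x<1/8$
then $x|\ln x|<1/2<\psi(x)$. By \eqref{eq:psi} and
Lemma~\ref{lem:budget}, the steps with $|d_t|>3$ contribute at most
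$2B$ to $\E\sum_t|d_t|$. Since $B\geq n$,
\begin{equation}
\label{eq:crude}
\E\sum_{t:\,c_t\geq1}|d_t|\leq3nQ+2B\leq2^\ell B.
\end{equation}

\paragraph{Sampling Users.}
Let $A$ contain each user independently with probability $\theta$. The
observer does not depend on $A$, so
\[
F(\theta):=\E_A\Phi(A)=\E\sum_t\big(1-(1-\theta)^{c_t}\big)d_t.
\]
This is a polynomial in $\theta$. By Lemmas~\ref{lem:lower}
and~\ref{lem:upper}, we have $0\leq F(\theta)\leq6B$ on $[0,1]$. By
Lemma~\ref{lem:lower} applied to single users,
\[
F'(0)=\E\sum_tc_td_t=\sum_u\Phi(\{u\})\geq\sum_uG_u.
\]

For $k\geq1$, the coefficient of $\theta^k$ in $F$ is
$\pm\E\sum_t\binom{c_t}{k}d_t$. By \eqref{eq:crude}, its absolute value
is at most $\mu^k2^\ell B$. On the interval $[0,1/(2\mu)]$, the terms
of degree greater than $\ell$ therefore sum to at most $B$ in absolute
value. Deleting them leaves a polynomial of degree at most $\ell$. It
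has the same derivative at $0$ as $F$, and its absolute value on this
interval is at most $7B$.

Markov's inequality for polynomials (see~\cite{ns}) states that if a
real polynomial of degree at most $\ell$ has absolute value at most $C$
on an interval of length $\Lambda$, then its derivative there has
absolute value at most $2\ell^2C/\Lambda$. Hence
\[
\sum_uG_u\leq F'(0)\leq28\,\ell^2\mu B\leq112\,\ell^3nB/T.
\]
This proves Lemma~\ref{lem:leak}. \qed

\subsection{Proof of Lemma~\ref{lem:lower}}
\label{sec:lower}
Define the \emph{$A$-reader} as follows. It simulates the observer,
making each of the observer's decisions from the observer's record
alone. In addition, right after the round of each checkpoint, it runs
the programs of the users in $A$ far enough to obtain their old views.
Call the reads made for this purpose \emph{early}. When the simulated
observer later asks for a point that was read early, the $A$-reader
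supplies the value without taking a step.

Old views only grow. The points read early are therefore exactly the
points that the observer reads in steps held by a user in $A$. The
other steps of the $A$-reader are the observer's steps that are free
for $A$. Before such a step $t$, its record is equivalent to
$(\F_t,W_A(t))$.

Fix the coins. Both readers end up knowing the table and all the public
items. Expanding the probability of this outcome in the two orders
gives
\[
\prod_t\Pr[y_t\mid\F_t]
=\prod_{t\text{ free}}\Pr[y_t\mid\F_t,W_A(t)]\cdot
\prod_{e\text{ early}}\Pr[y_e\mid\F^A_e],
\]
where $\F^A_e$ is the record of the $A$-reader before the early read
$e$. Multiply both sides by the product of $|Y_z|$ over the points read
early, and take logarithms. Writing $d^A$ for the deficiency of the
$A$-reader, we obtain
\[
\sum_{t\text{ held}}d_t
=\sum_{t\text{ free}}\lg\frac{\Pr[y_t\mid\F_t,W_A(t)]}{\Pr[y_t\mid\F_t]}
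+\sum_{e\text{ early}}d^A_e.
\]
The record of the $A$-reader determines whether its next step is an
early read, so the last sum has nonnegative expectation. Thus
$\Phi(A)\geq G(A)$. We already noted that $G(A)\geq0$. \qed

\subsection{Proof of Lemma~\ref{lem:upper}}
\label{sec:upper}
Let $I_t$ be the indicator that step $t$ is free for $A$. For a free
step, let $d_t^A$ be the deficiency of the corresponding step of the
$A$-reader. We will prove that
\begin{equation}
\label{eq:step}
-\E[I_td_t\mid\F_t]\leq\E[I_td_t^A\mid\F_t]+4\,\E[d_t\mid\F_t].
\end{equation}
This suffices. The early reads have nonnegative expected deficiency, so
Lemma~\ref{lem:budget} for the $A$-reader gives
$\E\sum_tI_td_t^A\leq B$. Together with Lemma~\ref{lem:budget} for the
observer, we get
\[
\Phi(A)=\E\sum_td_t-\E\sum_tI_td_t\leq B+B+4B.
\]

Both sides of \eqref{eq:step} vanish if step $t$ receives a public
item. So fix a record $\F_t$ after which the observer reads a point
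$z$, and let
\[
q(y)=|Y_z|\Pr[y_t=y,\ I_t=1\mid\F_t],\qquad
p=\avg q=\Pr[I_t=1\mid\F_t].
\]
We may assume $p>0$. By definition,
$\ln2\cdot\E[I_td_t\mid\F_t]=\avg{q\ln f}$. The views $W_A(t)$
determine $I_t$. Hence $q/p$ is a mixture of the densities of $y_t$
given $(\F_t,W_A(t))$, over the views for which the step is free. By
convexity of $x\ln x$,
\[
\ln2\cdot\E[I_td^A_t\mid\F_t]\geq\avg{q\ln(q/p)}.
\]
In view of \eqref{eq:psi}, it remains to show that
\begin{equation}
\label{eq:final}
\Big\langle q\ln\frac{p}{qf}\Big\rangle\leq4\avg{\psi(f)}.
\end{equation}

Let $\rho=q/f\in[0,1]$, with $\rho=0$ where $f=0$. From
$\ln x\leq2(\sqrt x-1)$ we get
\[
\Big\langle q\ln\frac{p}{qf}\Big\rangle
\leq2\avg{\sqrt{p\rho}}-2p
=\avg\rho-p-\avg{(\sqrt\rho-\sqrt p)^2}.
\]
Since $\avg f=1$ and $\avg{\rho f}=p$, we have
$\avg\rho-p=\avg{(\rho-p)(1-f)}$. Since $\rho,p\leq1$, we also have
$(\sqrt\rho-\sqrt p)^2\geq(\rho-p)^2/4$. For every $x\in[-1,1]$,
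\[
x(1-f)-x^2/4\leq\min\{(f-1)^2,|f-1|\}.
\]
Taking $x=\rho-p$, we see that the left side of \eqref{eq:final} is at
most $\avg{\min\{(f-1)^2,|f-1|\}}$.

Finally, $\psi(1)=\psi'(1)=0$ and $\psi''\geq1/2$ on $(0,2]$. So
$\psi(f)\geq(f-1)^2/4$ for $f\leq2$, and by convexity
$\psi(f)\geq(f-1)/4$ for $f\geq2$. This proves \eqref{eq:final}, and
with it the lemma. \qed

\section{Concluding Remarks}
\label{sec:conclude}
We have shown that no use of a random oracle improves on the amortized
communication of key trees by more than a factor $O(\lg\lg n)$, when
the users make polynomially many queries and $\lambda=\omega(\lg^2n)$.

The most immediate question is whether this factor can be removed. It
arises because consecutive scales differ by a polylogarithmic ratio. We
need this ratio to pay for the union bound behind the alarms, for the
degree in Markov's inequality, for charging the full budget at every
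scale in Lemma~\ref{lem:leak}, and for dividing the adversary's queries
among $L$ levels. A bound of $\Omega(\lambda\lg n)$ by this route would
have to avoid all four losses.

Our proof also relies on the independence of the entries of the oracle.
It therefore does not cover members who use an ideal public-key
encryption scheme in both directions, or members who make quantum
queries. It would also be interesting to bound the broadcasts alone
when each user receives a free private setup message of moderate
length.

\end{document}
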